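\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{convention}{Convention}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

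\title{Optimal mass-volume inequalities under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M^n,g)$, $n\ge3$, be a closed manifold with $\Ric\ge(n-1)g$, and let $G$ be the Green function of $-\Delta+n(n-2)/4$. Chen, Gan, Shi and Wu bounded the ADM mass of $G^{4/(n-2)}g$ from below by an explicit function of the volume, assuming that $g$ is Einstein and, for $n\geq6$, that the Weyl tensor vanishes to high order at the pole. We first remove both assumptions. Next we decide for which volumes their function is the best possible. It is optimal up to half the volume of the sphere, and it is not optimal at any volume between one half and the whole. We then find the optimal constant as the volume tends to that of the sphere: it is $2^{n-1}/n$ times the earlier one. Among Einstein metrics, the bound can be improved at every volume other than those of $\Sn$ and $\RP^n$.
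\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A Riemannian $n$-manifold is asymptotically flat of order $\tau$ if, outside a compact set, it has coordinates $y$ in which $g_{ij}-\delta_{ij}=O_2(|y|^{-\tau})$. Here $O_k$ means that the estimate may be differentiated $k$ times. Its ADM mass \cite{ADM} is
\begin{equation}\label{eq:ADM}
m(g)=\frac1{|\Sp^{n-1}|}\lim_{\rho\to\infty}\int_{|y|=\rho}(\partial_jg_{ij}-\partial_ig_{jj})\frac{y^i}{|y|}.
\end{equation}
By Bartnik \cite{Bartnik}, this is a geometric invariant if $\tau>\frac{n-2}2$ and the scalar curvature is integrable.

Such manifolds arise when a closed manifold is blown up by the Green function of its conformal Laplacian, as in the solution of the Yamabe problem \cite{LP}. For Einstein $4$-manifolds the resulting mass was studied by Viaclovsky \cite{Viaclovsky}, and Gursky--Malchiodi \cite{GM} bounded it from below in terms of the volume. If $\Ric=(n-1)g$, the conformal Laplacian is $-\Delta+n(n-2)/4$. Manea \cite{Manea} and Kim--Park \cite{KP} considered the same operator under the weaker condition $\Ric\ge(n-1)g$, which is our setting.

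\begin{convention}
$(M^n,g)$ is closed and connected, $n\ge3$, and $\Ric\ge(n-1)g$. We fix $p\in M$ and write $r=d(p,\cdot)$, $V=\Vol(M,g)$, $\omega=|\Sp^{n-1}|$ and $\lambda_n=n(n-2)/4$. Let $L=-\Delta+\lambda_n$, let $G$ solve $LG=(n-2)\omega\,\delta_p$, and put $\hat g=G^{4/(n-2)}g$. Integrals with no measure shown are taken against the Riemannian volume.
\end{convention}

On $\Sn$ we have $G=\sigma(r)$, where $\sigma(t)=(2\sin\frac t2)^{2-n}$, and a ball of radius $t$ has volume $V_n(t)=\omega\int_0^t\sin^{n-1}s\ud s$. Define the volume radius $\fR\in(0,\pi]$ by $V_n(\fR)=V$, and set
\[
b_n(V)=(n-1)2^{4-n}\cot^n(\fR/2).
\]
The best known mass-volume inequality is \cite[Theorem 2]{CGSW}.

\begin{theoremletter}[Chen--Gan--Shi--Wu]\label{thm:A}
Let $n\ge4$ and $\Ric=(n-1)g$. If $n\ge6$, suppose also that the Weyl tensor satisfies $|W|=o(r^{\lfloor(n-6)/2\rfloor})$ at $p$. Then $m(\hat g)\ge b_n(V)$, and equality holds only for the round $\Sn$ and $\RP^n$.
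\end{theoremletter}

We ask whether the hypotheses are needed and whether $b_n$ is the right function. Our first result shows that the Weyl condition only serves to make the mass finite. Let $\kappa=\max\{0,\lfloor\frac{n-4}2\rfloor\}$.

\begin{theorem}\label{thm:expansion}
The limit $A=\lim_{x\to p}\bigl(G(x)-\sigma(r(x))\bigr)$ exists in $[0,+\infty]$. It is finite if and only if
\begin{equation}\label{eq:vanishing}
|\Ric-(n-1)g|=O(r^{n-3})\quad\text{and}\quad|W|=O(r^\kappa)\qquad\text{at }p.
\end{equation}
In that case $\hat g$ is asymptotically flat of order greater than $\frac{n-2}2$, its scalar curvature is nonnegative and integrable, and $m(\hat g)=4(n-1)A$.
\end{theorem}

For Einstein metrics, \eqref{eq:vanishing} is exactly the hypothesis of Theorem \ref{thm:A}, and its sufficiency is in \cite{CGSW}. For noncompact manifolds with $\Ric\ge0$, results of this kind are due to Huang--Xiong \cite{HX} and Huang--Luo--Zhou \cite{HLZ}.

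From now on we put $m(\hat g)=4(n-1)A\in[0,+\infty]$ in all cases. Remark \ref{rem:formula} shows that this agrees with the integral formula for the mass in \cite[Theorem 1]{CGSW}. The best lower bound for the mass in terms of the volume is the function
\[
\fm_n(V)=\inf\bigl\{m(\hat g):\ (M^n,g,p)\text{ has }\Ric\ge(n-1)g\text{ and }\Vol(M,g)\le V\bigr\}.
\]
Let $\fm_n^E(V)\ge\fm_n(V)$ be the same infimum over metrics with $\Ric=(n-1)g$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}[(1)]
\item If $\Ric\ge(n-1)g$, then $m(\hat g)\ge b_n(V)$ at every pole. Equality holds if and only if $(M,g)$ is the round $\Sn$ or $\RP^n$.
\item For $0<V\le\frac12|\Sn|$ this bound is optimal: $\fm_n(V)=b_n(V)$.
\item For $\frac12|\Sn|<V<|\Sn|$ it is not: $\fm_n(V)>b_n(V)$.
\item For $0<V<|\Sn|$ with $V\ne\frac12|\Sn|$, we have $\fm^E_n(V)>b_n(V)$.
\item As $V\nearrow|\Sn|$,
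\[
\frac{\fm_n(V)}{|\Sn|-V}\longrightarrow\frac{(n-1)2^{3-n}}{\omega},
\qquad\text{and hence}\qquad
\frac{\fm_n(V)}{b_n(V)}\longrightarrow\frac{2^{n-1}}n .
\]
\end{enumerate}
\end{theorem}

Part (1) adapts the argument of \cite{CGSW} and uses their test function. The other parts need different ideas. Volume comparison at $p$ alone allows the missing volume to sit next to the antipode of $p$, where it costs the least mass; this is what produces $b_n$. For (5) we compare with a second pole, selected by the Borsuk--Ulam theorem. It turns out that the missing volume must satisfy a balancing condition, under which the cheapest place to lose it is the equator.

The change of behavior at $\fR=\pi/2$ has precedents in the volume comparison of Grove--Petersen \cite{GP}, under a sectional curvature bound, and in the rigidity theorems of Hang--Wang \cite{HW}.

We do not determine $\fm_n(V)$ exactly for $\frac12|\Sn|<V<|\Sn|$, and the gains in (3) and (4) come from compactness and are not explicit. We expect, but cannot prove, that in this range the infimum is given by the join of $\Sp^{n-2}$ with a circle of length $2\pi V/|\Sn|$, with the pole on the circle. Part (5) concerns the Ricci lower bound only, since the round sphere is isolated among Einstein metrics.

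We give two applications. The first is a volume pinching estimate with the best constant.

\begin{corollary}\label{cor:pinching}
For each $\eta>0$ there is $\delta=\delta(n,\eta)>0$ such that $\Ric\ge(n-1)g$ and $m(\hat g)<\delta$ imply
\[
|\Sn|-V\le(1+\eta)\frac{2^{n-3}\omega}{n-1}\,m(\hat g).
\]
The constant $2^{n-3}\omega/(n-1)$ cannot be lowered.
\end{corollary}

The second shows that the blow-up rate found in \cite[Corollary 2]{CGSW} holds for all collapsing sequences with $\Ric\ge(n-1)g$, and is optimal among them.

\begin{corollary}\label{cor:collapse}
We have $\lim_{V\searrow0}V\fm_n(V)=\frac{16(n-1)}n\,\omega$.
\end{corollary}

Section \ref{sec:expansion} proves Theorem \ref{thm:expansion}. Section \ref{sec:inequality} proves the inequality and constructs the examples for its optimality. Parts (3) and (4) of Theorem \ref{thm:main} are proved in Section \ref{sec:strict}, and part (5) and the corollaries in Section \ref{sec:constant}.

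\section{Green function expansion under a Ricci lower bound}\label{sec:expansion}

\subsection{The defect measure}

For $q\in M$ let $X_q=\cos d(q,\cdot)$, so that $|\nabla X_q|^2=1-X_q^2$ almost everywhere. The Laplacian comparison theorem says that
\[
\nu_q:=\Delta X_q+nX_q
\]
is a nonnegative measure. That is, for Lipschitz $\psi$,
\begin{equation}\label{eq:weak}
\int\psi\ud\nu_q=\int\bigl(n\psi X_q-\langle\nabla\psi,\nabla X_q\rangle\bigr).
\end{equation}
If $k$ is locally Lipschitz on $[-1,1)$, then \eqref{eq:weak} gives, on $M\setminus\{q\}$,
\begin{equation}\label{eq:chain}
\operatorname{div}\bigl(k(X_q)\nabla X_q\bigr)=(1-X_q^2)k'(X_q)-nX_qk(X_q)+k(X_q)\nu_q.
\end{equation}
We abbreviate $X=X_p$ and $\nu=\nu_p$. Near $p$, the measure $\nu$ has a smooth density $\nu_0\ge0$ with $\nu_0(p)=0$.

Both the volume deficit and the mass are integrals against $\nu$. Define
\begin{equation}\label{eq:K}
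K(z)=(1-z^2)^{-n/2}\int_{-1}^z(1-s^2)^{n/2-1}\ud s,\qquad -1\le z<1,
\end{equation}
where $K(-1)=1/n$.

\begin{lemma}\label{lem:volume}
For every $q\in M$,
\[
|\Sn|-V=\int K(X_q)\ud\nu_q\qquad\text{and}\qquad\nu_q(M)\le C_n(|\Sn|-V).
\]
\end{lemma}

\begin{proof}
Since $(1-z^2)K'-nzK=1$, formula \eqref{eq:chain} gives $\operatorname{div}(K(X_q)\nabla X_q)=1+K(X_q)\nu_q$. Integrate over $M\setminus B_t(q)$. The boundary term is $K(\cos t)\sin t\,|\partial B_t(q)|$, which tends to $\omega\int_{-1}^1(1-s^2)^{n/2-1}\ud s=|\Sn|$ as $t\to0$. The second assertion follows because $\inf K>0$.
\end{proof}

\begin{lemma}\label{lem:mass}
The limit $A$ exists in $[0,+\infty]$, and
\begin{equation}\label{eq:A}
\omega A=\int G\,(2-2X)^{-n/2}\ud\nu\ \ge\ \int(2-2X)^{1-n}\ud\nu.
\end{equation}
It is finite if and only if $\nu_0=O(r^{n-1})$. In that case $G-\sigma(r)\in W^{2,s}$ near $p$ for every $s<n$.
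\end{lemma}

\begin{proof}
We have $\sigma(r)=(2-2X)^{1-n/2}$, and $r^{-n}\nu_0$ is integrable. By \eqref{eq:chain}, and since the Dirac masses at $p$ cancel,
\begin{equation}\label{eq:LG}
L(G-\sigma(r))=(n-2)(2-2X)^{-n/2}\nu\qquad\text{on }M.
\end{equation}
Let $G(x,y)>0$ be the Green function with pole $x$. Then
\begin{equation}\label{eq:rep}
G(x)-\sigma(r(x))=\frac1\omega\int G(x,y)\,(2-2X(y))^{-n/2}\ud\nu(y)
\end{equation}
for almost every $x$, and for every $x\neq p$ close to $p$. In particular $G\ge\sigma(r)$, which gives the inequality between the two integrals in \eqref{eq:A}.

The first integral in \eqref{eq:A} is finite exactly when $r^{2-2n}\nu_0$ is integrable near $p$. Considering the lowest nonzero Taylor term of $\nu_0\ge0$, we see that this happens exactly when $\nu_0=O(r^{n-1})$. If the integral is infinite, Fatou's lemma in \eqref{eq:rep} gives $A=+\infty$. If it is finite, the right side of \eqref{eq:LG} is $O(r^{-1})$ near $p$. Then $G-\sigma(r)$ is $W^{2,s}$ there for all $s<n$, hence continuous, and \eqref{eq:rep} holds at $x=p$.
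\end{proof}

\subsection{Finiteness of the mass}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Put $T=\Ric-(n-1)g\ge0$. Let $Z+(\cot r)I$ be the shape operator of the small geodesic spheres about $p$, and let $\mathcal RY=\mathrm{Rm}(Y,\partial_r)\partial_r-Y$ for $Y\perp\partial_r$. Then $Z=O(r)$, and the Riccati equation reads
\begin{equation}\label{eq:riccati}
(\sin^2r\,Z)'=-\sin^2r\,(Z^2+\mathcal R).
\end{equation}
Since $\nu_0=-\sin r\,\tr Z$, its trace is
\[
\partial_r(\sin r\,\nu_0)=\sin^2r\,\bigl(|Z|^2+T(\partial_r,\partial_r)\bigr).
\]
As $\nu_0$ is smooth and $T\ge0$, Lemma \ref{lem:mass} shows that $A<\infty$ if and only if
\begin{equation}\label{eq:ZT}
|Z|^2=O(r^{n-3})\qquad\text{and}\qquad T(\partial_r,\partial_r)=O(r^{n-3}).
\end{equation}

\emph{Step 1: \eqref{eq:vanishing} implies \eqref{eq:ZT}.} We have $\mathcal R=O(r^\kappa)$. Integrating \eqref{eq:riccati} improves a bound $Z=O(r^j)$ to $Z=O(r^{\min\{2j+1,\kappa+1\}})$. Starting from $j=1$ we reach $Z=O(r^{\kappa+1})$, and $2\kappa+2\ge n-3$.

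\emph{Step 2: \eqref{eq:ZT} implies \eqref{eq:vanishing}.} In normal coordinates $x$, write $g=\md r^2+\sin^2r\,a(r)$, and let $g_0=\md r^2+\sin^2r\,g_{\Sp^{n-1}}$ be the round metric. We have $\partial_ra=2a(Z\cdot,\cdot)$ and $a(0)=g_{\Sp^{n-1}}$, so $g-g_0=O(r^{(n-1)/2})$. This tensor is smooth and is always $O(r^2)$. Therefore
\begin{equation}\label{eq:g-g0}
g-g_0=O_2(r^{\kappa+2}),
\end{equation}
and so $W=O(r^\kappa)$.

Suppose that the lowest nonzero Taylor term $\Theta$ of $T$ has degree $j<n-3$. By \eqref{eq:ZT}, $\Theta_{ik}x^ix^k=0$. Since $\Theta\ge0$, it follows that $\Theta_{ik}x^k=0$. The contracted Bianchi identity gives $\partial_i\Theta_{ik}=\frac12\partial_k\tr\Theta$, whence
\[
0=\partial_i(\Theta_{ik}x^k)=\bigl(1+\tfrac j2\bigr)\tr\Theta.
\]
This forces $\Theta=0$, a contradiction. So $T=O(r^{n-3})$.

\emph{Step 3: the mass.} Assume $A<\infty$. By Lemma \ref{lem:mass} and the Sobolev embedding, $G-\sigma(r)-A=O(r^{1/2})$. Schauder estimates for \eqref{eq:LG} on dyadic annuli improve this to $O_2(r^{1/2})$.

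As in \cite{CGSW}, use the stereographic coordinates $y=\rho x/|x|$ with $\rho=\frac12\cot\frac r2$, in which $\sigma(r)^{4/(n-2)}g_0=\delta$. Then
\[
\hat g=\Bigl(1+\frac{4A}{n-2}\rho^{2-n}+O_2(\rho^{\frac32-n})\Bigr)(\delta+h),
\qquad h=O_2(\rho^{-\kappa-2}),\quad h_{ij}y^j=0.
\]
So $\hat g$ is asymptotically flat of order $\min\{\kappa+2,n-2\}>\frac{n-2}2$. Its scalar curvature is $G^{-4/(n-2)}\tr T\ge0$, and the $\hat g$-integral of this function is $\int G^2\tr T<\infty$.

Next, $\partial_r\log\det a=2\tr Z=O(r^{n-2})$ and $2\kappa+4\ge n-1$. With \eqref{eq:g-g0}, this shows that the smooth function $\tr_{g_0}(g-g_0)=\tr_\delta h$ is $O_1(\rho^{1-n})$. Since $h_{ij}y^j=0$, the contribution of $h$ to the integrand of \eqref{eq:ADM} is
\[
-\rho^{-1}\tr_\delta h-\partial_\rho\tr_\delta h=O(\rho^{-n}).
\]
The conformal factor contributes $4(n-1)A\rho^{1-n}$, and the remaining terms are $o(\rho^{1-n})$. Thus $m(\hat g)=4(n-1)A$.
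\end{proof}

\begin{remark}\label{rem:formula}
Let $\Ric=(n-1)g$ and $u=G^{-2/(n-2)}$. The formula of \cite[Theorem 1]{CGSW} expresses $8\omega\,m(\hat g)$ as a sum of three integrals of nonnegative functions. In terms of $g$, the last one is $2\int u^{-n}|\nabla u|^2|\mathring\nabla^2u|^2$.

If \eqref{eq:vanishing} fails, then $Z=r^jZ_0(x/|x|)+O(r^{j+1})$ with $Z_0\not\equiv0$ and $2\le2j\le n-4$. Hence $\nu_0=O(r^{2j+2})$, and \eqref{eq:rep} with Schauder estimates gives $G-\sigma(r)=O_2(r^{2j+4-n}|\log r|)$. Since $\nabla^2X=-Xg-\sin r\,Z$, we obtain $\mathring\nabla^2u=2r^{j+1}Z_0+o(r^{j+1})$, and the integral diverges. So that formula also holds without the Weyl condition, as an identity in $[0,+\infty]$.
\end{remark}

\section{The mass-volume inequality}\label{sec:inequality}

\subsection{An identity for the mass}

Assume $\fR<\pi$. Following \cite{CGSW}, let $\zeta(t)=\sigma(\pi-t)$, $k=\cot^n(\fR/2)$ and $f=\sigma+k\zeta$. Both $\sigma$ and $\zeta$ solve $u''+(n-1)\cot t\,u'=\lambda_nu$. Moreover
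\[
f'(t)=\zeta'(t)\bigl(k-\cot^n(t/2)\bigr),
\]
which is negative on $(0,\fR)$ and vanishes at $\fR$. Hence
\[
F:=f(\min\{r,\fR\})=P(X)
\]
for a nondecreasing function $P\in C^{1,1}_{\rm loc}([-1,1))$. Let $w=G-F$ and $D(t)=V_n(t)-\Vol B_t(p)$. By Bishop's theorem, $D$ is nonnegative and nondecreasing.

\begin{lemma}\label{lem:identity}
If $m(\hat g)<\infty$ and $\fR<\pi$, then
\begin{equation}\label{eq:identity}
\begin{split}
\frac{(n-2)\omega}{4(n-1)}\bigl(m(\hat g)-b_n(V)\bigr)={}&\int\bigl(|\nabla w|^2+\lambda_nw^2\bigr)+\int\bigl(F-f(\fR)\bigr)P'(X)\ud\nu\\
&+\lambda_nf(\fR)\int_0^\fR|f'(t)|D(t)\ud t,
\end{split}
\end{equation}
and each term on the right is nonnegative.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mass}, $w$ is $W^{2,s}$ near $p$ for $s<n$, and it is Lipschitz elsewhere. Also $w(p)=A-2^{2-n}k$. By \eqref{eq:chain}, $Lw$ is the measure
\[
\mu=P'(X)\nu-\lambda_nf(\fR)\mathbf 1_{\{r>\fR\}}.
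\]
Green's formula and $G=w+(F-f(\fR))+f(\fR)$ give
\[
(n-2)\omega\,w(p)=\int w\ud\mu+\int\bigl(F-f(\fR)\bigr)\ud\mu+f(\fR)\mu(M).
\]
The left side and the first two integrals are the corresponding terms of \eqref{eq:identity}.

Finally, $\mu(M)=\lambda_n\int w$. Integrating the equations for $G$ and $f$ shows that
\[
\lambda_n\int G=(n-2)\omega=\lambda_n\int_0^\fR f\ud V_n .
\]
By the layer cake formula and $V_n(\fR)=V$,
\[
\int w=\int_0^\fR f\ud V_n-\int F=\int_0^\fR|f'|D\ud t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $\fR=\pi$, then $M$ is the round sphere and both sides vanish. If $m(\hat g)=\infty$, there is nothing to prove. Otherwise the inequality follows from Lemma \ref{lem:identity}.

For the equality case we argue as in \cite{CGSW}. We have $w=0$ and $D=0$ on $(0,\fR)$. So $B_\fR(p)$ has constant curvature $1$ and full volume. It is therefore dense, and $M=\Sn/\Gamma$. Near a lift $\tilde p$ of $p$, the equation $G=F$ becomes
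\[
\sum_{\gamma\in\Gamma\setminus\{1\}}\sigma\bigl(d(\cdot,\gamma\tilde p)\bigr)=k\,\sigma\bigl(d(\cdot,-\tilde p)\bigr).
\]
By analytic continuation the two sides have the same poles. Thus $|\Gamma|=2$ and $M=\RP^n$. Conversely, on $\RP^n$ we have $\fR=\pi/2$ and $G=\sigma(r)+\zeta(r)$, so equality holds.
\end{proof}

\subsection{Examples}

We smooth a convex spherical cap whose boundary is either identified antipodally or glued to a second copy. The first of these spaces is the crosscap of \cite{GP}.

\begin{lemma}\label{lem:examples}
Let $0<R<\pi/2$ and $z=\cot(R/2)$. There are sequences of smooth pointed metrics of sectional curvature at least $1$,
\begin{enumerate}[(a)]
\item on $\RP^n$, with $V\to V_n(R)$ and $m(\hat g)\to(n-1)2^{4-n}z^n$;
\item on $\Sn$, with $V\to2V_n(R)$ and $m(\hat g)\to(n-1)2^{3-n}(z^n-z^{n-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell\in(R,\pi/2)$ and a nonzero smooth function $\chi\ge0$ supported in $(R,\ell)$. For $c\geq 0$, solve
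\[
\phi''=-(1+c\chi)\phi,\qquad\phi(0)=0,\quad\phi'(0)=1.
\]
The first zero of $\phi'$ is simple, so it depends continuously on $c$. It equals $\pi/2$ for $c=0$, and it is less than $\ell$ for large $c$. Choose $c$ so that it equals $\ell$.

Near $\ell$ we have $\phi(t)=\phi(\ell)\cos(t-\ell)$. Hence $\phi$ extends smoothly by $\phi(2\ell-t)=\phi(t)$, and $g=\md t^2+\phi^2g_{\Sp^{n-1}}$ is a smooth metric on $\Sn$. On $[0,\ell]$ we have $(\phi'^2+\phi^2)'=2\phi'(\phi''+\phi)\le0$. So the radial and tangential curvatures, $-\phi''/\phi$ and $(1-\phi'^2)/\phi^2$, are at least $1$. The isometry $(t,\theta)\mapsto(2\ell-t,-\theta)$ is a free involution with quotient $\RP^n$.

Put the pole at $t=0$. The Green function $G(t)$ of $g$ is radial. The functions $G_\pm(t)=G(t)\pm G(2\ell-t)$ satisfy
\[
(\phi^{n-1}G_\pm')'=\lambda_n\phi^{n-1}G_\pm,\qquad G_+'(\ell)=0,\qquad G_-(\ell)=0,
\]
and $G_+$ is the Green function of the quotient. On $(0,R]$ we have $G_\pm=\sigma+k_\pm\zeta$ for some constants $k_\pm$.

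Now let $\ell\searrow R$. Since $\sin R\le\phi\le1$ on $[R,\ell]$, the equation gives $G_+'(R)/G_+(R)\to0$ and $G_-(R)/G_-'(R)\to0$. Hence $k_+\to z^n$ and $k_-\to-z^{n-2}$. Finally, $A=2^{2-n}k_+$ on $\RP^n$, and $A=2^{1-n}(k_++k_-)$ on $\Sn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Here $\fR\le\pi/2$. For each $R<\fR$, Lemma \ref{lem:examples}(a) gives $\fm_n(V)\le b_n(V_n(R))$. Let $R\nearrow\fR$ and use part (1).
\end{proof}

\section{Strict improvement}\label{sec:strict}

Let $(M_i,g_i,p_i)$ have $\Ric\ge(n-1)g_i$ and volumes bounded away from zero. A subsequence converges in the Gromov--Hausdorff sense to a compact pointed length space $(N,p)$. We use the following known facts.

\begin{enumerate}[(F1)]
\item Volumes of balls converge to their Hausdorff measures. In particular, $0<\cH^n(B_t(z))\le V_n(t)$ for $z\in N$ and $0<t\le\pi$ \cite{Colding97,CC97}.
\item Suppose that $\cH^n(B_R(p))=V_n(R)$ for some $R<\pi$. Then there is a homeomorphism $\iota$ from an open ball $\cB\subset\Sn$ of radius $R$ onto $B_R(p)$ that is a local isometry and preserves the distance from the center. This is the volume cone theorem \cite{CC96}, \cite[Section 4]{DG}; the cross-section is round because the tangent cone at $p$ has density one and so is $\RR^n$ \cite{CC97}.
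\item Outside a set of Hausdorff dimension at most $n-2$, the space $N$ is a topological manifold without boundary \cite{CC97}.
\item If $\Ric=(n-1)g_i$, then $N$ is a smooth Riemannian manifold outside a closed set $\mathcal S$ of Minkowski dimension at most $n-4$ \cite{CC97,CN}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
Fix $V=V_n(R)$ with $0<R<\pi$. Suppose that there is a sequence $(M_i,g_i,p_i)$ with volumes $V_i\le V$ and masses tending to $b_n(V)$. We must show that $R\le\pi/2$, and that $R=\pi/2$ if the metrics are Einstein.

Since $b_n$ is strictly decreasing, part (1) gives $V_i\to V$. Thus the last term of \eqref{eq:identity} tends to zero. The functions $D_i$ are nondecreasing, so $D_i(t)\to0$ for each $t<R$. By (F1), a limit space satisfies
\[
\cH^n(B_R(p))=V_n(R)=\cH^n(N).
\]
Hence $B_R(p)$ is dense in $N$. The map $\iota$ of (F2) is $1$-Lipschitz for the intrinsic metric of $\cB$, so it extends to a continuous surjection $\iota:\overline\cB\to N$. The set $C=\iota(\partial\cB)$ is the complement of $B_R(p)$.

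\emph{Case 1: $R>\pi/2$.} For $x\in\partial\cB$, let $H\subset\cB$ be the open hemisphere tangent to $\partial\cB$ at $x$. For small $t$, the intrinsic $t$-ball of $\cB$ about $x$ contains the two disjoint sets
\[
H\cap B_t(x)\qquad\text{and}\qquad(\cB\setminus H)\cap B_{t/2}(x),
\]
where the balls are those of $\Sn$. The first has volume $\frac12V_n(t)$, and the second has positive volume.

If two distinct boundary points had the same image $z$, the images of their intrinsic $t$-balls would be disjoint subsets of $B_t(z)$ for small $t$. We would get $\cH^n(B_t(z))>V_n(t)$, contrary to (F1). So $\iota$ is injective, and hence a homeomorphism from the closed ball onto $N$.

It follows that $N$ is not a manifold without boundary near any point of $C$. By (F3), $C$ has Hausdorff dimension at most $n-2$. But $C$ is homeomorphic to $\Sp^{n-1}$, and Hausdorff dimension is at least topological dimension \cite[Chapter VII]{HuW}. This is a contradiction.

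\emph{Case 2: $R<\pi/2$ and the metrics are Einstein.} The $t$-neighborhood of $C$ has measure at least $V_n(R)-V_n(R-t)\ge ct$. By (F4) and (F1), that of $\mathcal S$ has measure $O(t^2)$. So $C$ contains a smooth point $z$. Since $B_R(p)$ is dense, the curvature is $1$ near $z$, and we identify a neighborhood of $z$ with a ball in $\Sn$.

Let $x\in\iota^{-1}(z)$. Near $x$, the local isometry $\iota$ is the restriction of an isometry $\gamma_x$ of $\Sn$. The balls $\gamma_x\cB$ have $z$ on their boundaries. Any two of them are disjoint near $z$, because $\iota$ is injective on $\cB$. Hence $z$ has at most two preimages.

By compactness of $\overline\cB$, the closures of these balls cover $B_t(z)$ for small $t$. However, $R<\pi/2$, so each of them covers less than half the volume of $B_t(z)$. This is again a contradiction.
\end{proof}

\section{The optimal constant near the round sphere}\label{sec:constant}

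The lower bound in Theorem \ref{thm:main}(5) comes from the following statement.

\begin{proposition}\label{prop:constant}
Let $(M_i,g_i,p_i)$ satisfy $\Ric\ge(n-1)g_i$ and $0<\ve_i:=|\Sn|-V_i\to0$. Then
\[
\liminf_{i\to\infty}\frac{\omega A_i}{\ve_i}\ge2^{1-n}.
\]
\end{proposition}

We often drop the index $i$. Constants in $O(\cdot)$ are independent of $i$ and of the points involved. We need one more known fact.

\begin{enumerate}[(F5)]
\item For such a sequence and large $i$, there are homeomorphisms $h_i:\Sn\to M_i$ with
\[
\sup_{x,y}|d(h_ix,h_iy)-d(x,y)|\to0;
\]
see \cite{Colding96}, \cite[Appendix 1]{CC97}, and also \cite{WZ}. Moreover, for each $j$, the $j$-th Laplace eigenvalue of $M_i$ converges to that of $\Sn$ \cite{CC00}.
\end{enumerate}

\subsection{Choice of a second pole}

We look for a point that is antipodal to $p$ with an error controlled by $\ve$. Approximating the functions $X_x$ by low eigenfunctions is an idea of Colding \cite{Colding96}, Petersen \cite{Petersen} and Aubry \cite{Aubry}.

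\begin{lemma}\label{lem:antipode}
For large $i$ there is $q\in M_i$ such that $e=X_p+X_q$ satisfies
\[
\int\bigl(|\nabla e|^2+e^2\bigr)=O(\ve)\qquad\text{and}\qquad\sup|e|\to0.
\]
\end{lemma}

\begin{proof}
Let $0=\mu_0<\mu_1\le\cdots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $\phi_j$. Then $\mu_1\ge n$ by Lichnerowicz's theorem, and $\mu_{n+2}\to2(n+1)$ by (F5). For $x\in M$ write
\[
X_x=\bar X_x+\sum_{j=1}^{n+1}\Phi_j(x)\phi_j+X_x^\perp,
\]
where $\bar X_x$ is the mean value and $X_x^\perp$ is orthogonal to $\phi_0,\dots,\phi_{n+1}$. The map $\Phi=(\Phi_j):M\to\RR^{n+1}$ is continuous.

Take $\psi=1$ and $\psi=X_x$ in \eqref{eq:weak}. By Lemma \ref{lem:volume},
\begin{equation}\label{eq:almost}
\bar X_x=O(\ve),\qquad\int\bigl(|\nabla X_x|^2-nX_x^2\bigr)=O(\ve).
\end{equation}
The last integral is at least $-nV\bar X_x^2+(\mu_{n+2}-n)\|X_x^\perp\|_2^2$. Hence $\|X_x^\perp\|_2^2=O(\ve)$. Since $|\nabla X_x|^2=1-X_x^2$, \eqref{eq:almost} also gives $(n+1)\|X_x\|_2^2=V+O(\ve)$. Therefore
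\begin{equation}\label{eq:norm}
|\Phi(x)|^2=\frac V{n+1}+O(\ve)\qquad\text{for all }x\in M.
\end{equation}

We claim that $\Psi=\Phi/|\Phi|:M\to\Sn$ is onto for large $i$. By (F5), $X_{h_i(y)}+X_{h_i(-y)}\to0$ uniformly on $M_i$ and in $y\in\Sn$. So $\Phi(h_i(y))+\Phi(h_i(-y))\to0$ uniformly. By \eqref{eq:norm}, the map $\Psi\circ h_i:\Sn\to\Sn$ identifies no antipodal pair. If it omitted a point, it would take values in a copy of $\RR^n$, contrary to the Borsuk--Ulam theorem.

Choose $q$ with $\Psi(q)=-\Psi(p)$. By \eqref{eq:norm}, $|\Phi(p)+\Phi(q)|=O(\ve)$, and so $\|e\|_2^2=O(\ve)$. Then \eqref{eq:weak} gives
\[
\int|\nabla e|^2=n\int e^2-\int e\ud(\nu_p+\nu_q)=O(\ve).
\]
Finally, $e$ is $2$-Lipschitz, and balls of radius $t\le\pi$ have volume at least $ct^n$ by Bishop--Gromov. Hence $\sup|e|^{n+2}=O(\|e\|_2^2)\to0$.
\end{proof}

\subsection{The balancing condition}

By Lemma \ref{lem:volume}, after passing to a subsequence the push-forward measures converge weakly on $[-1,1]$:
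\[
\ve^{-1}(X_p)_*\nu_p\rightharpoonup\alpha,\qquad\ve^{-1}(-X_q)_*\nu_q\rightharpoonup\beta.
\]
Let $\varpi=(1-z^2)^{(n-3)/2}\ud z$.

\begin{lemma}\label{lem:balance}
There is a constant $c\ge0$ such that $\alpha+\beta=c\,\varpi$.
\end{lemma}

\begin{proof}
Put $\xi=\frac12(X_p-X_q)$. Then
\begin{equation}\label{eq:pair}
\Delta e+ne=\nu_p+\nu_q,\qquad\Delta\xi+n\xi=\tfrac12(\nu_p-\nu_q).
\end{equation}
Subtracting and adding the equations $|\nabla X_p|^2=1-X_p^2$ and $|\nabla X_q|^2=1-X_q^2$ gives, almost everywhere,
\begin{equation}\label{eq:eikonal}
\langle\nabla\xi,\nabla e\rangle=-\xi e,\qquad|\nabla\xi|^2=1-\xi^2-\tfrac14\bigl(|\nabla e|^2+e^2\bigr).
\end{equation}

Fix an integer $j\ge0$; terms with a factor $j$ are absent when $j=0$. Test the first equation of \eqref{eq:pair} with $\xi^j$. By \eqref{eq:eikonal},
\begin{equation}\label{eq:test1}
\int\xi^j\ud(\nu_p+\nu_q)=(n+j)\int\xi^je.
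\end{equation}
Testing the second equation with $\xi^je$ gives
\[
\frac12\int\xi^je\ud(\nu_p-\nu_q)=(n+j+1)\int\xi^{j+1}e-j\int\xi^{j-1}e+\frac j4\int\xi^{j-1}e\,\bigl(|\nabla e|^2+e^2\bigr).
\]
By Lemmas \ref{lem:volume} and \ref{lem:antipode}, the left side and the last term are $o(\ve)$. Thus
\begin{equation}\label{eq:test2}
(n+j+1)\int\xi^{j+1}e=j\int\xi^{j-1}e+o(\ve).
\end{equation}

Both $X_p-\xi=e/2$ and $-X_q-\xi=-e/2$ tend to zero uniformly. So \eqref{eq:test1} and \eqref{eq:test2} show that the moments $M_j=\int z^j\ud(\alpha+\beta)$ satisfy
\[
(n+j-1)M_{j+1}=jM_{j-1},\qquad j\ge0.
\]
The moments of $\varpi$ satisfy the same recursion, as one sees by integrating the derivative of $z^j(1-z^2)^{(n-1)/2}$. The recursion determines all moments from $M_0$, and a finite measure on $[-1,1]$ is determined by its moments.
\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
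Pass to a subsequence along which $2^{n-1}\omega A_i/\ve_i$ tends to its lower limit $\Lambda$, which we may assume is finite. We must show that $\Lambda\ge1$. Let $J(z)=(1-z)^{1-n}$. Then
\begin{equation}\label{eq:constraints}
\int J\ud\alpha\le\Lambda,\qquad\int K(z)\ud\alpha=1,\qquad\int K(-z)\ud\beta\le1.
\end{equation}
The two inequalities follow by lower semicontinuity from \eqref{eq:A} and from Lemma \ref{lem:volume} at $q$. The equality follows from Lemma \ref{lem:volume} at $p$. No part of that integral escapes to $z=1$, because $K/J\to0$ there and $\ve^{-1}\int J(X_p)\ud\nu_p$ is bounded.

Since $K(0)=\int_0^1(1-s^2)^{n/2-1}\ud s<1$, there are $a_1,a_2>0$ with
\[
a_1-a_2=1,\qquad a_1+a_2=1/K(0).
\]
By \eqref{eq:K},
\[
(1-z^2)^{n/2}\bigl[J(z)-a_1K(z)-a_2K(-z)\bigr]=(1+z)\Bigl(\frac{1+z}{1-z}\Bigr)^{\frac n2-1}-1-\int_0^z(1-s^2)^{\frac n2-1}\ud s.
\]
For $z\ge0$, the first term on the right is at least $1+z$ and the integral is at most $z$. For $z\le0$, both inequalities are reversed. Thus the bracket has the sign of $z$, and
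\[
\gamma(z):=\min\{J(z)-a_1K(z),\,a_2K(-z)\}=
\begin{cases}J(z)-a_1K(z),&z\le0,\\ a_2K(-z),&z\ge0.\end{cases}
\]
This function is bounded. Now \eqref{eq:constraints} and Lemma \ref{lem:balance} give
\[
\Lambda-1=\Lambda-a_1+a_2\ge\int(J-a_1K)\ud\alpha+\int a_2K(-z)\ud\beta\ge c\int\gamma\ud\varpi.
\]

It remains to compute the last integral. First,
\[
\int_{-1}^0J\ud\varpi=\frac1{n-1}\Bigl[\Bigl(\frac{1+z}{1-z}\Bigr)^{\frac{n-1}2}\Bigr]_{-1}^0=\frac1{n-1}.
\]
Second, integrating by parts with $\bigl(z/\sqrt{1-z^2}\bigr)'=(1-z^2)^{-3/2}$,
\[
\int_{-1}^0K\ud\varpi=-\int_{-1}^0z(1-z^2)^{\frac{n-3}2}\ud z=\frac1{n-1}.
\]
Therefore $\int\gamma\ud\varpi=(1-a_1+a_2)/(n-1)=0$, and $\Lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
Write $V=2V_n(R)$ with $R=\frac\pi2-s$. Apply Lemma \ref{lem:examples}(b) to radii increasing to $R$. This gives
\[
\fm_n(V)\le(n-1)2^{3-n}\bigl(\cot^n(R/2)-\cot^{n-2}(R/2)\bigr)=(n-1)2^{3-n}\bigl(2s+O(s^2)\bigr).
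\]
Since $|\Sn|-V=2\omega s+O(s^3)$, we obtain the upper bound.

For the lower bound, let $V^{(i)}\nearrow|\Sn|$. Choose pointed manifolds with volume $V_i\le V^{(i)}$ and mass at most $\fm_n(V^{(i)})+(|\Sn|-V^{(i)})^2$. These masses tend to zero, so $V_i\to|\Sn|$ by part (1). By Proposition \ref{prop:constant}, they are at least
\[
\bigl((n-1)2^{3-n}\omega^{-1}-o(1)\bigr)(|\Sn|-V_i).
\]
As $|\Sn|-V_i\ge|\Sn|-V^{(i)}$, the first limit follows.

As $\fR\to\pi$, we have $|\Sn|-V\sim\omega(\pi-\fR)^n/n$ and $b_n(V)\sim(n-1)2^{4-2n}(\pi-\fR)^n$. This gives the second limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pinching}]
By Theorem \ref{thm:main}(1), a small mass forces $V$ to be close to $|\Sn|$. Since $m(\hat g)\ge\fm_n(V)$, both the estimate and its optimality follow from part (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:collapse}]
Use Theorem \ref{thm:main}(2) and $V_n(t)\cot^n(t/2)\to2^n\omega/n$ as $t\to0$.
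\end{proof}

\begin{thebibliography}{99}
\bibitem{ADM} R. Arnowitt, S. Deser and C. Misner, \emph{Coordinate invariance and energy expressions in general relativity}, Phys. Rev. 122 (1961), 997--1006.
\bibitem{Aubry} E. Aubry, \emph{Pincement sur le spectre et le volume en courbure de Ricci positive}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 387--405.
\bibitem{Bartnik} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.
\bibitem{CC96} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.
\bibitem{CC97} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.
\bibitem{CC00} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000), 37--74.
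\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015), 1093--1165.
\bibitem{CGSW} X. Chen, J. Gan, Y. Shi and N. Wu, \emph{A sharp mass-volume inequality on Einstein manifolds and ADM mass}, arXiv preprint, October 2026.
\bibitem{Colding96} T. Colding, \emph{Shape of manifolds with positive Ricci curvature}, Invent. Math. 124 (1996), 175--191.
\bibitem{Colding97} T. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997), 477--501.
\bibitem{DG} G. De Philippis and N. Gigli, \emph{From volume cone to metric cone in the nonsmooth setting}, Geom. Funct. Anal. 26 (2016), 1526--1587.
\bibitem{GP} K. Grove and P. Petersen, \emph{Volume comparison \`a la Aleksandrov}, Acta Math. 169 (1992), 131--151.
\bibitem{GM} M. Gursky and A. Malchiodi, \emph{Mass and volume of four-dimensional Einstein metrics}, arXiv:2512.07257.
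\bibitem{HW} F. Hang and X. Wang, \emph{Rigidity theorems for compact manifolds with boundary and positive Ricci curvature}, J. Geom. Anal. 19 (2009), 628--642.
\bibitem{HLZ} Z. Huang, B. Luo and J. Zhou, \emph{Quantitative rigidity of Ricci nonnegative manifolds via the regular Green constant}, arXiv:2610.36998.
\bibitem{HX} Z. Huang and J. Xiong, \emph{Pole regularity of Green function and rigidity}, arXiv:2608.17630.
\bibitem{HuW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.
\bibitem{KP} J. Kim and J. Park, \emph{Rigidity and volume pinching for the sharp gradient estimate in positive Ricci curvature}, arXiv:2609.03739.
\bibitem{LP} J. Lee and T. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.
\bibitem{Manea} C. Manea, \emph{Sharp gradient estimates and monotonicity in positive Ricci curvature}, preprint, 2025.
\bibitem{Petersen} P. Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. 138 (1999), 1--21.
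\bibitem{Viaclovsky} J. Viaclovsky, \emph{The mass of the product of spheres}, Comm. Math. Phys. 335 (2015), 17--41.
\bibitem{WZ} B. Wang and X. Zhao, \emph{Canonical diffeomorphisms of manifolds near spheres}, arXiv:2109.14803.
\end{thebibliography}

\end{document}
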